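\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Meas}{\mathsf{Measuring}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bP}{\mathbb P}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\elsub}{\preccurlyeq}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\supp}{supp}

\title[Measuring without new reals]{Measuring without new reals:\\
a partial result and an obstruction}
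\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Asper\'o and Mota's \emph{Few new reals} states that
$\Measuring$ can be forced together with $\CH$ and a prescribed value of
$2^{\aleph_1}$, by a proper $\aleph_2$-Knaster forcing. We do not obtain a
proof of that theorem at full strength. We give a short proof of the version
in which, on one stationary set fixed in advance, the closed sets to be
measured have boundaries of small order type. The other conclusions are
unchanged, and no reals are added. We also show that, under $\diamondsuit^*$,
some countable support iteration of length $\omega^2$ of the natural posets
for $\Measuring$ adds a real. Thus the full theorem cannot be derived from a
preservation theorem covering all such iterations.
\end{abstract}

\maketitle

\section{Introduction}

Since Jensen's model of $\CH$ without Suslin trees (\cite{DJ}), the usual way
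to combine $\CH$ with a consequence of a forcing axiom has been to iterate
posets that add no reals, and to prove that none appear at limit stages. The
second step can fail, as the weak diamond of Devlin and Shelah shows
(\cite{DS}). Shelah found two kinds of sufficient conditions for it to succeed
(\cite[V and XVIII \S2]{PIF}; see also \cite{EMM}), and further
counterexamples appear in \cite[XVIII \S1]{PIF} and \cite{Moore2}. The
following principle, due to Moore, is a test case for these methods.

For $\delta\in\Lim(\omega_1)$, the set of nonzero countable limit ordinals,
say that $x$ \emph{measures $C$ at $\delta$} if there is $\eta<\delta$ such
that $x\cap(\eta,\delta)$ is either contained in $C$ or disjoint from $C$.
This property passes to subsets of $x$.

\begin{definition}
$\Meas$ says that whenever $C_\delta$ is a closed subset of $\delta$ for each
$\delta\in\Lim(\omega_1)$, some club $D\sub\omega_1$ measures $C_\delta$ at
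$\delta$ for every limit ordinal $\delta\in D$.
\end{definition}

The main theorem of \cite{AM} asserts that if $\CH$ holds and
$\kappa\geq\omega_2$ is regular with $2^{<\kappa}=\kappa$, then some proper
$\aleph_2$-Knaster poset $\cP\sub H(\kappa)$ forces $\Meas$, $\CH$ and
$2^{\aleph_1}=\kappa$. The construction there uses finite conditions carrying
graphs of countable models. The aim of this note was to find a simpler proof.
\emph{That aim is not achieved: the theorem of \cite{AM} is neither proved nor
refuted here.} We prove the following weakening.

\begin{definition}
A closed set $C\sub\delta$ is \emph{thin} if its boundary $\partial C$ in the
space $\delta$ has order type less than $\delta$. For $S\sub\omega_1$,
$\Meas_S$ is the restriction of $\Meas$ to sequences in which $C_\delta$ is
thin for all $\delta\in S$.
\end{definition}

\begin{theorem}\label{main}
$(\CH)$ Suppose $\kappa\geq\omega_2$ is regular, $2^{<\kappa}=\kappa$, and
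$S\sub\omega_1$ is stationary. There is a poset $\cP\sub H(\kappa)$ such that
\begin{enumerate}
\item $\cP$ is proper and adds no reals,
\item $\cP$ is $\aleph_2$-Knaster, and
\item $\cP$ forces $\Meas_S$, $\CH$ and $2^{\aleph_1}=\kappa$.
\end{enumerate}
\end{theorem}

The case $S=\emptyset$, which is not covered, would give the theorem of
\cite{AM}. The obvious approach to it is to iterate the following posets. Let
$\vec C$ be a club-sequence, so each $C_\delta$ is a club of $\delta$. Then
$\cQ_{\vec C}$ consists of the pairs $(x,E)$, where $E\sub\omega_1$ is a club
and $x$ is a countable closed subset of $\omega_1$ measuring $C_\delta$ at
every limit $\delta\in x$. We put $(y,F)\leq(x,E)$ if $y$ end-extends $x$ and
$(y\setminus x)\cup F\sub E$. Each $\cQ_{\vec C}$ is proper and adds no reals.

\begin{theorem}\label{obstruction}
$(\diamondsuit^*)$ There is a countable support iteration of length
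$\omega^2$ of posets of the form $\cQ_{\vec C}$ which adds a real.
\end{theorem}

The only other approach to $\Meas+\CH$ known to us is that of Golshani and
Shelah \cite{GS}, which is based on \cite[XVIII]{PIF}. As reported in
\cite{AM}, their result is that no countable support iteration of the natural
posets for $\Meas$ adds reals. For the posets defined above,
Theorem~\ref{obstruction} shows that this statement fails in $L$. The
comparison is with the statement as reported; we have not examined the
definitions and proof in \cite{GS} in detail. Theorem~\ref{obstruction} does
not exclude a specially arranged iteration, and it does not apply to the
forcing of \cite{AM}.

Both proofs owe much to earlier work. Reserving a stationary set of heights at
which lower bounds are easier to find is Shelah's idea (\cite[V \S1]{PIF}). So
is the use of finitely many mutually generic copies of an iteration to pass
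limit stages (\cite[XVIII \S2]{PIF}). Theorem~\ref{main} combines these two
methods, and we prove the preservation argument instead of quoting it. The use
of open sets meeting all clubs of a model comes from Moore's \cite{MRP}; see
also \cite{EMM}. The last step of Theorem~\ref{obstruction} reconstructs a
club from a countable set, using an enumeration of the reals and $\omega^2$
clubs. It follows the pattern of \cite{DS}, \cite[XVIII \S1]{PIF} and
\cite{Moore2}. What we have not seen elsewhere is a way of making the posets
$\cQ_{\vec C}$ do the necessary coding.

\subsection{Some observations on $\Meas_S$}

Clopen sets are thin, and so are cofinal subsets of $\delta$ of order type
$\omega$ when $\delta>\omega$. Hence $\Meas_S$, for any $S$, refutes weak club
guessing. Also, if $S$ and $T$ are disjoint, then $\Meas_S$ and $\Meas_T$
together imply $\Meas$: measure a given sequence once off $S$ and once off
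$T$, and intersect the two clubs. Our proof, however, needs the same $S$ at
every stage.

Section~\ref{construction} defines the forcing for Theorem~\ref{main} and
analyses a single step of it. Section~\ref{proof} proves that theorem, and its
last subsection proves Theorem~\ref{obstruction}. No result of \cite{AM} or
\cite{GS} is used.

\section{The main construction}\label{construction}

Assume the hypotheses of Theorem~\ref{main}. A \emph{list} is a sequence
$\cC=(\cC_\delta:\delta\in\Lim(\omega_1))$ in which $\cC_\delta$ is a
countable family of closed subsets of $\delta$, all of them thin if
$\delta\in S$.

\begin{definition}
$\cQ$ is the set of triples $(x,\cC,E)$, where the \emph{stem} $x$ is a
countable closed subset of $\omega_1$, $\cC$ is a list, and $E\sub\omega_1$ is
a club. We put $(y,\cC',F)\leq(x,\cC,E)$ if
\begin{enumerate}
\item $y$ end-extends $x$ and $(y\setminus x)\cup F\sub E$,
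\item $\cC_\delta\sub\cC'_\delta$ for all $\delta$, and
\item for every limit $\delta\in y\setminus x$, $y$ measures each member of
$\cC_\delta$ at $\delta$.
\end{enumerate}
\end{definition}

Conditions with the same stem are compatible, and any point of $E$ above $x$
can be added to the stem. So the union of the stems in a generic filter is a
club.

Let $(\cP_\alpha:\alpha\leq\omega_2)$ be the countable support iteration that
first adds $\kappa$ Cohen subsets of $\omega_1$ with countable conditions, and
at each later stage forces with $\cQ$ as defined in the current model. The
poset $\cP$ will be a copy of $\cP_{\omega_2}$. If $G\sub\cP_\alpha$ is
generic and $\alpha\leq\beta$, then
$\cP_\beta/G=\{p\in\cP_\beta:p\rs\alpha\in G\}$.

Fix a strong limit cardinal $\lambda>\kappa$, let $\theta=\lambda^+$, and let
$\chi$ be a much larger regular cardinal. All posets considered belong to
$H(\lambda)$. A \emph{model} is a countable elementary submodel $N$ of
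$H(\theta)$ or $H(\chi)$ containing the fixed parameters under discussion. We
write $\delta_N=N\cap\omega_1$, and $\bar N$ is the transitive collapse of
$N$.

For a poset $R\in N$, let $\Gen(N,R)$ be the set of filters on $R\cap N$, in
$V$, that meet all dense sets in $N$. For $h\in\Gen(N,R)$ we can form
$\bar N[h]$. We usually suppress the collapsing map. Thus anything that $R$
forces about members of $N$ is true in $\bar N[h]$. A \emph{bound} of $h$ is a
condition forcing $h\sub\dot G$. It is $(N,R)$-generic and forces
$\dot G\cap N=h$.

We quote two standard facts. For the first, see \cite[III \S3]{PIF} or
\cite[\S2]{Abraham}.

\begin{fact}\label{iteration}
Let $(\bP_\alpha)$ be a countable support iteration of proper posets.
\begin{enumerate}
\item Suppose $N$ is a model, $\alpha<\beta$ are in $N$, and $q$ is an
$(N,\bP_\alpha)$-generic condition forcing
$\dot s\in N\cap(\bP_\beta/\dot G_\alpha)$. Then some $(N,\bP_\beta)$-generic
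$q'$ with $q'\rs\alpha=q$ forces $\dot s\in\dot G_\beta$. In particular
$\bP_\beta$ is proper.
\item If $\gamma$ is a limit ordinal and $p\in\bP_\gamma$, then a generic
filter containing $p\rs\alpha$ for all $\alpha<\gamma$ contains $p$.
\end{enumerate}
\end{fact}

A poset $R$ has the \emph{$\aleph_2$-p.i.c.} if the following holds for
countable elementary submodels of any large enough $H(\mu)$, equipped with a
well-order. Suppose $i<j<\omega_2$, $R\in N_i\cap N_j$, $i\in N_i$,
$j\in N_j$, $N_i\cap\omega_2\sub j$ and $N_i\cap i=N_j\cap j$. Suppose
$\Psi:N_i\to N_j$ is an isomorphism fixing $N_i\cap N_j$ pointwise, with
$\Psi(i)=j$. Then for each $p\in R\cap N_i$ there is an $(N_i,R)$-generic
$q\leq p,\Psi(p)$ which forces $r\in\dot G\leftrightarrow\Psi(r)\in\dot G$ for
all $r\in R\cap N_i$.

\begin{fact}[{\cite[VIII \S2]{PIF}}]\label{pic}
$(\CH)$ A countable support iteration of length less than $\omega_2$ of proper
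posets with the $\aleph_2$-p.i.c.\ has the $\aleph_2$-p.i.c.
\end{fact}

Let $M$ be a countable transitive model of $\ZFC$ without the power set axiom,
and let $\delta=\omega_1^M$. An open set $O\sub\delta$, not necessarily in
$M$, is \emph{$M$-large} if it meets every club of $\delta$ that belongs to
$M$. If a union of two open sets is $M$-large, then so is one of them.

\begin{lemma}\label{large}
Let $O$ be $M$-large.
\begin{enumerate}
\item For every $f:\delta\to\delta$ in $M$ there is $\eta<\delta$ with
$(\eta,f(\eta)]\sub O$.
\item If $C\sub\delta$ is thin, then some $M$-large subset of $O$ is contained
in $C$ or disjoint from $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a limit ordinal $\gamma\in O$ closed under $f$, and then
$\eta<\gamma$ with $(\eta,\gamma]\sub O$.

For (2), let $\zeta=\otp(\partial C)<\delta$ and let $F\in M$ be a club. The
set of limit $\gamma$ such that $\otp(F\cap(\eta,\gamma))>\zeta$ for all
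$\eta<\gamma$ is a club in $M$. Take such a $\gamma$ in $O$, and $\eta<\gamma$
with $(\eta,\gamma]\sub O$. Then $F\cap(\eta,\gamma)\not\sub\partial C$. Hence
$O\setminus\partial C$ is $M$-large. It is the union of the open sets
$O\cap\operatorname{int}(C)$ and $O\setminus C$.
\end{proof}

The next lemma will also be used in the intermediate extensions. For a model
$N$, let $\cA(N)$ be the union of the families $\cC_{\delta_N}$ over all lists
$\cC\in N$. Let $\bar\cQ$ be the image of $\cQ$ in $\bar N$. For a filter
$k\sub\bar\cQ$, let $x_k$ be the union of its stems.

\begin{lemma}\label{step}
Let $N$ be a model and $\delta=\delta_N$.
\begin{enumerate}
\item Let $M\supseteq\bar N$ be as above, with $\omega_1^M=\delta$, and let
$\cA$ be a countable family of closed subsets of $\delta$. Suppose that
$M=\bar N$ or that all members of $\cA$ are thin. Then each $c\in\bar\cQ$
belongs to an $M$-generic filter $k$ such that $x_k$ measures all members of
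$\cA$ at $\delta$.
\item If $k$ is $\bar N$-generic and $x_k$ measures all members of $\cA(N)$ at
$\delta$, then the preimage of $k$ in $N$ has a lower bound with stem
$x_k\cup\{\delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $(x,\cC,E)\in\bar\cQ$, a dense $\cD\in M$ and an $M$-large $O$,
there is an extension in $\cD$ whose new stem points all lie in $O$. To see
this, choose in $M$, for each $\eta<\delta$, an extension of
$(x,\cC,E\setminus(\eta+1))$ in $\cD$. Let $f(\eta)$ bound its stem, and apply
Lemma~\ref{large}(1).

Enumerate $\cA$ as $(C_n)$ and the dense sets in $M$ as $(\cD_n)$. Put $c_0=c$
and $O_0=\delta$, and suppose $c_n$ and an $M$-large $O_n$ are given. If some
$M$-large subset of $O_n$ is contained in $C_n$ or disjoint from it, let
$O_{n+1}$ be one. Otherwise $M=\bar N$, by Lemma~\ref{large}(2), and since
$O_n\setminus C_n$ is not $M$-large there is a club $F\in\bar N$ with
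$F\cap O_n\sub C_n$. In that case put $O_{n+1}=O_n$ and intersect the club of
$c_n$ with $F$. Now extend to $c_{n+1}\in\cD_n$, adding only points of
$O_{n+1}$ to the stem. The points added from this step on are all in $C_n$ or
all outside it. So the filter generated by the $c_n$ is as required.

(2) Take the stem $x_k\cup\{\delta\}$, the pointwise union of the lists in the
preimage of $k$, and the intersection of its clubs. The stem is closed, since
$x_k$ is cofinal in $\delta$ by genericity. Every club in $N$ contains
$\delta$, and the measuring required at $\delta$ holds by hypothesis.
\end{proof}

\section{Proving Theorem~\ref{main}}\label{proof}

\subsection{Properness and the chain condition}

\begin{lemma}\label{cc}
$\cP_{\omega_2}$ is proper and $\aleph_2$-Knaster.
\end{lemma}

\begin{proof}
Lemma~\ref{step}, with $M=\bar N$ and $\cA=\cA(N)$, shows that $\cQ$ is
proper. Two models as in the definition of the p.i.c.\ have the same collapse,
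with the same $\bar\cQ$. Apply the lemma with $\cA=\cA(N_i)\cup\cA(N_j)$. The
two preimages of $k$ have lower bounds with the same stem, and a common
extension of these witnesses the p.i.c. The first iterand is $\sigma$-closed.
It also has the p.i.c., because the union of an $N_i$-generic filter and the
union of its $\Psi$-image agree on their common domain. So $\cP_{\omega_2}$ is
proper, and $\cP_\alpha$ has the p.i.c.\ for $\alpha<\omega_2$.

Let $p_i\in\cP_{\omega_2}$ for $i<\omega_2$. By Fodor's lemma there are
$\alpha<\omega_2$ and a stationary set $I\sub\omega_2\setminus\alpha$ of
ordinals of cofinality $\omega_1$ such that $\supp(p_i)\cap i\sub\alpha$ for
$i\in I$. Choose models $N_i$ containing $\cP_\alpha$, $i$ and $p_i$. Using
Fodor's lemma, $\CH$ and the $\Delta$-system lemma, shrink $I$ to a set of
size $\aleph_2$ on which
\begin{itemize}
\item $N_i\cap i$ is constant, and $N_i\cap\omega_2\sub j$ for $i<j$,
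\item the $N_i$ form a $\Delta$-system, and
\item the $N_i$ are isomorphic, with constants for $i$, for $p_i\rs\alpha$ and
for the members of the root.
\end{itemize}
For $i<j$ in $I$, the p.i.c.\ makes $p_i\rs\alpha$ and $p_j\rs\alpha$
compatible. The supports of $p_i$ and $p_j$ are disjoint from $\alpha$ on, so
$p_i$ and $p_j$ are compatible.
\end{proof}

\subsection{No new reals}

Call a poset \emph{tame} if it adds no $\omega$-sequences of ordinals and
forces that $S$ remains stationary. A \emph{tame extension} is an extension of
$V$ by a tame poset. If $H$ is generic for a tame $R$, then
\begin{equation}\label{models}
\parbox{0.85\textwidth}{every member of $H(\chi)^V$ belongs to a model
$N\in V$ such that $\delta_N\in S$ and $H\cap N\in\Gen(N,R)$.}
\end{equation}
Indeed, in $V[H]$ we can take $N\elsub H(\chi)^V$ with $\delta_N\in S$ and
closed under a function picking a member of $H$ from each dense set. Both $N$
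and $H\cap N$ are countable subsets of $V$, so they are in $V$. We may also
intersect $N$ with $H(\theta)$, which does not change $\Gen(N,R)$.

A \emph{base at $\alpha$} is a pair $(R,\dot G)$, where $R$ is tame and
$\dot G$ is an $R$-name for a $V$-generic filter on $\cP_\alpha$. Any such
filter in a tame extension comes from a base, after restricting the poset
below a condition.

\begin{lemma}\label{nnr}
The following hold for all $\alpha\leq\beta\leq\omega_2$ and every base
$(R,\dot G)$ at $\alpha$.
\begin{itemize}
\item[$(A_\beta)$] $R*(\cP_\beta/\dot G)$ is tame.
\item[$(B_\beta)$] Let $N\elsub H(\theta)$ be a model containing $\alpha$,
$\beta$, $R$ and $\dot G$, with $\delta_N\in S$. Let $h\in\Gen(N,R)$, let
$g=\dot G^h\in\Gen(N,\cP_\alpha)$, and let $p\in\cP_\beta\cap N$ with
$p\rs\alpha\in g$. Suppose that a tame extension $V[H]$ contains $V$-generic
filters $G_0,\dots,G_m\sub\cP_\alpha$, each including $g$. Then there is
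$g'\in\Gen(N,\cP_\beta)$ such that
\begin{itemize}
\item $g\cup\{p\}\sub g'$,
\item $g'$ is generic over $\bar N[h]$ for $\cP_\beta/g$, and
\item for each $l\leq m$, $g'$ has a bound in $\cP_\beta/G_l$.
\end{itemize}
\end{itemize}
In particular, taking $\alpha=0$ and $R$ trivial, every $\cP_\beta$ is tame.
\end{lemma}

\begin{proof}
We first show that $(B_\beta)$ implies $(A_\beta)$. Let $(r,p)$ be a condition
in $R*(\cP_\beta/\dot G)$, and fix countably many dense open subsets of this
poset and a name for a club. Let $H\ni r$ be $R$-generic. Take $N$ as in
\eqref{models} containing all these objects, and apply $(B_\beta)$ with
$h=H\cap N$ and the single filter $\dot G^H$. This gives $g'$ and a bound $q$
of it. Some $r'\in H$ is a bound of $h$ and forces $q\rs\alpha\in\dot G$. Then
$(r',q)$ is a bound of the $N$-generic filter $h*g'$, which contains $(r,p)$.
Thus it forces $(r,p)$ into the generic filter, together with a specified
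member of each of the given dense sets. It also forces $\delta_N\in S$ into
the given club. This proves $(A_\beta)$.

We now prove $(B_\beta)$ by induction on $\beta$. If $\alpha=\beta$, take
$g'=g$.

\medskip\noindent\emph{The case $\beta=\alpha+1$.}
If $\alpha=0$, any $\bar N[h]$-generic filter containing $p$ will do, by
$\sigma$-closure. Suppose $\alpha>0$. All the models $N[G_l]$ collapse to
$\bar N[g]$, and the iterands collapse to one poset $\bar\cQ$. The family
$\cA=\bigcup_{l\leq m}\cA(N[G_l])$ is countable and so belongs to $V$. Its
members are thin because $\delta_N\in S$. As $R$ is tame, $M=\bar N[h]$
satisfies $\omega_1^M=\delta_N$. Lemma~\ref{step}(1) gives an $M$-generic
$k\sub\bar\cQ$ containing $p(\alpha)^g$ such that $x_k$ measures all members
of $\cA$ at $\delta_N$. Put $g'=g*k$. Lemma~\ref{step}(2), applied in each
$V[G_l]$, provides the bounds.

\medskip\noindent\emph{The case $\beta=\gamma+1$ with $\alpha<\gamma$.}
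Apply $(B_\gamma)$ to $p\rs\gamma$, obtaining $g''$ and bounds
$q_l\in\cP_\gamma/G_l$. Force over $V[H]$ with the posets $\cP_\gamma/G_l$
below $q_l$, one after another, obtaining filters $G'_l\supseteq g''$. By
$(A_\gamma)$ this is a tame extension of $V$, and $R*(\cP_\gamma/\dot G)$ with
its canonical name is a base at $\gamma$. Apply the previous case to this
base, to $h*g''$ and to the $G'_l$. The resulting $g'$ and its bounds lie in
$V$, and $\cP_\beta/G'_l\sub\cP_\beta/G_l$.

\medskip\noindent\emph{The case that $\beta>\alpha$ is a limit.}
Let $\alpha=\alpha_0<\alpha_1<\cdots$ be cofinal in $N\cap\beta$, and let
$(\cD_n)$ enumerate the dense open subsets of $\cP_\beta/g$ in $\bar N[h]$.
Let $R_0$ be the poset for which $H$ is generic. By \eqref{models}, choose
models $N_1\in N_2\in N_3$, elementary in $H(\chi)$, such that $H$ is generic
over each of them, $\delta_{N_1}\in S$, and $H\cap N_1\in N_2$. We arrange
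that $N_1$ contains $H(\theta)$, $N$, $h$, $R_0$ and names for the $G_l$.
Enumerate as $((k_n,u_n):n<\omega)$, each infinitely often, the pairs $(k,u)$
with
\[
k<\omega\quad\text{and}\quad u\in\Gen(N_2,\cP_{\alpha_k})\cap N_3.
\]

We will build $g'$ together with a tree of $N_1$-generic filters that agree
with it. The tree will be rich enough for a true generic filter to follow one
of its branches. Working in $V$, we construct at stage $n$:
\begin{enumerate}
\item a tame $R_n\in N_1$ and a filter $h_n\in\Gen(N_1,R_n)\cap N_2$;
\item a finite set $W_n\sub\Gen(N_1,\cP_{\alpha_n})$, each member of which is
the value under $h_n$ of an $R_n$-name in $N_1$ for a $V$-generic filter;
\item $g_n\in\Gen(N,\cP_{\alpha_n})\cap N_1$, generic over $\bar N[h]$ for
$\cP_{\alpha_n}/g$ and included in every member of $W_n$;
\item $p_n\in\cP_\beta\cap N$ with $p_n\rs\alpha_n\in g_n$.
\end{enumerate}
Start with $h_0=H\cap N_1$, $W_0=\{G_l\cap N_1:l\leq m\}$, $g_0=g$ and
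$p_0=p$. The passage from $n$ to $n+1$ has two parts.

\smallskip\emph{Adding a branch.}
Let $(k,u)=(k_n,u_n)$. Do nothing unless $k<n$ and $u\cap N_1=w\rs\alpha_k$
for some $w\in W_n$. In that case, by the forcing theorem in $\bar N_1$, $w$
contains a bound $c$ of $g_n$. Apply $(B_{\alpha_n})$ to the model
$N_1\cap H(\theta)$, the base at $\alpha_k$ given by $R_n$ and the name for
$w\rs\alpha_k$, the filter $h_n$ and the condition $c$. Since $\cP_{\alpha_k}$
is tame, it forces the following:
\begin{quote}
if $w\rs\alpha_k\sub\dot G_{\alpha_k}$, then some $w'\in V$ containing $c$ is
generic over $\bar N_1[h_n]$ for $\cP_{\alpha_n}/(w\rs\alpha_k)$ and has a
bound in $\cP_{\alpha_n}/\dot G_{\alpha_k}$.
\end{quote}
The parameters are in $N_2$, so this holds in $\bar N_2[u]$. Hence there is
such a $w'$ in $N_2$, with a bound $s\in N_2$ satisfying $s\rs\alpha_k\in u$.
As $c\in w'$, we have $g_n\sub w'$. Add $w'$ to $W_n$, replace $h_n$ by
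$h_n*w'$, and replace $R_n$ by the corresponding two-step iteration. The
latter is tame by $(A_{\alpha_n})$, so (1)--(4) still hold.

\smallskip\emph{Adding a level.}
By the genericity of $g_n$, choose $p_{n+1}\leq p_n$ in $\cD_n$ with
$p_{n+1}\rs\alpha_n\in g_n$. By elementarity, $(B_{\alpha_{n+1}})$ holds in
$\bar N_1$. Apply it there to the model $N$, the base
$R*(\cP_{\alpha_n}/\dot G)$, the filter $h*g_n$ and the condition
$p_{n+1}\rs\alpha_{n+1}$, with $\bar N_1[h_n]$ as the tame extension and the
members of $W_n$ as the generic filters. We obtain $g_{n+1}\in N_1$ and, for
each $w\in W_n$, a bound $c_w\in N_1$ of $g_{n+1}$ with $c_w\rs\alpha_n\in w$.
Now force over $\bar N_1[h_n]$ with the posets $\cP_{\alpha_{n+1}}/w$ below
$c_w$, one after another. The generic filters can be chosen in $N_2$, where
$N_1$ is countable. They form $W_{n+1}$. The resulting iteration and its
filter are $R_{n+1}$ and $h_{n+1}$, and $R_{n+1}$ is tame by
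$(A_{\alpha_{n+1}})$.

\smallskip
This completes the construction. The filter $g'$ on $\cP_\beta\cap N$
generated by the $p_n$ meets every $\cD_n$, so it remains to find its bounds.
Let $T_k$ be the set of all $w\rs\alpha_k$ with $w\in W_n$ for some $n\geq k$.
Each member of $T_k$ includes $g_k$. Every member of $W_n$ extends to a member
of $W_{n+1}$, and each pair was considered infinitely often. Therefore:
\begin{equation}\label{branch}
\parbox{0.85\textwidth}{if $u\in\Gen(N_2,\cP_{\alpha_k})\cap N_3$ and
$u\cap N_1\in T_k$, then some member of $T_{k+1}$ has a bound
$s\in\cP_{\alpha_{k+1}}\cap N_2$ with $s\rs\alpha_k\in u$.}
\end{equation}

Fix $l\leq m$. We define $q_k\in\cP_{\alpha_k}$, with
$q_{k+1}\rs\alpha_k=q_k$, such that $q_k$ is generic for both $N_2$ and $N_3$
and forces $\dot G_{\alpha_k}\cap N_1\in T_k$. Let $q_0\in G_l$ be a bound of
$G_l\cap N_3$.

Given $q_k$, let $G\ni q_k$ be generic for $\cP_{\alpha_k}$. This poset is
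tame, so $u=G\cap N_2$ belongs to $N_3[G]\cap V=N_3$. Take $s$ as in
\eqref{branch}. By Fact~\ref{iteration}(1) for $N_2$, some
$(N_2,\cP_{\alpha_{k+1}})$-generic $s'\in\cP_{\alpha_{k+1}}/G$ forces $s$ into
the generic filter. By the elementarity of $N_3[G]$ we can take $s'\in N_3$.
Apply Fact~\ref{iteration}(1) for $N_3$ to $q_k$ and a name for $s'$. The
result is $q_{k+1}$.

Let $q=\bigcup_kq_k$. Then $q\in\cP_\beta/G_l$, and $q$ forces every $g_k$ to
be included in the generic filter. For $k\geq n$ we have
$p_n\rs\alpha_k\in g_k$, and $\supp(p_n)\sub N\cap\beta$. So
Fact~\ref{iteration}(2) shows that $q$ is a bound of $g'$.
\end{proof}

\subsection{Measuring}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{cc} and~\ref{nnr}, $\cP_{\omega_2}$ is proper and
$\aleph_2$-Knaster and adds no reals. So it preserves cardinals and $\CH$.

We have $\kappa^{\aleph_1}=\kappa$, and conditions in $\cQ$ are coded by
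subsets of $\omega_1$. By the chain condition and induction, using only nice
names gives $|\cP_\alpha|\leq\kappa$ for all $\alpha\leq\omega_2$. Hence
$\cP_{\omega_2}$ has a copy $\cP\sub H(\kappa)$ and forces
$2^{\aleph_1}\leq\kappa$. The first iterand gives the reverse inequality.

Finally, let $\vec C$ be an instance of $\Meas_S$ in the extension. By the
chain condition it appears at some stage $\alpha$ with $0<\alpha<\omega_2$. By
density, the generic filter for the next iterand contains some $(x,\cC,E)$
with $C_\delta\in\cC_\delta$ for all $\delta$. The part of the generic club
above $x$ measures $\vec C$.
\end{proof}

\subsection{On removing the restriction on $S$}

Thinness was needed only in the case $\beta=\alpha+1$ of Lemma~\ref{nnr}.
There $M$ is larger than $\bar N[g]$, and a club of $M$ witnessing that
$O\setminus C$ is not $M$-large need not be available as part of a condition.
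We now prove Theorem~\ref{obstruction}, which shows that arbitrary closed sets
can indeed cause reals to be added.

The proof of Lemma~\ref{step}, with $M=\bar N$ and $\cA=\{C_{\delta_N}\}$,
shows that each $\cQ_{\vec C}$ is proper and adds no reals. Assume
$\diamondsuit^*$: there are countable families $\mathcal X_\delta$ such that,
for each $X\sub\omega_1$, $X\cap\delta\in\mathcal X_\delta$ for club many
$\delta$. In particular $\CH$ holds.

For limit $\delta$, enumerate the cofinal subsets of $\delta$ in
$\mathcal X_\delta$. Choose $\eta_0<\eta_1<\cdots$ cofinal in $\delta$ so that
$(\eta_n,\eta_{n+1}]$ meets the first $n$ of them, and put
\[
B_\delta=\bigcup_{n\text{ even}}(\eta_n,\eta_{n+1}].
\]
This set is clopen and cofinal in $\delta$. If $N$ is a model and
$\delta=\delta_N$, then both $B_\delta$ and $\delta\setminus B_\delta$ are
$\bar N$-large.

Partition $\Lim(\omega_1)$ into stationary sets $S_i$, $i<\omega^2$. An
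\emph{$i$-set} is a set $K\sub\omega_1$ that is closed below its supremum and
measures $B_\eta$ at every $\eta\in K\cap S_i$. A closed set $A\sub\delta$ is
\emph{$i$-small} if, for each $\eta<\delta$, $A\cap(\eta+1)$ is covered by
finitely many compact $i$-sets. Let $U_i$ be the statement that no club of
$\omega_1$ is an $i$-set.

\begin{lemma}\label{cover}
Assume $U_i$.
\begin{enumerate}
\item For every club $E$ there is a club $E^*\sub E$ such that, for all
$\gamma\in E^*$ and $\eta<\gamma$, $E\cap(\eta,\gamma)$ is not covered by
finitely many compact $i$-sets.
\item If $N$ is a model, $O\sub\delta_N$ is $\bar N$-large and $A\sub\delta_N$
is $i$-small, then $O\setminus A$ is $\bar N$-large.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We find clubs $F_k\sub E$ that work for covers by $k$ sets, and put
$E^*=\bigcap_kF_k$. Let $F_0$ be the set of limit points of $E$. By $U_i$
applied to the tails of $F_k$, there are unboundedly many
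$\zeta\in F_k\cap S_i$ at which $F_k$ does not measure $B_\zeta$. Let
$F_{k+1}$ be the set of limit points of these $\zeta$.

Suppose $\gamma\in F_{k+1}$ and $E\cap(\eta,\gamma)$ is covered by compact
$i$-sets $K_0,\dots,K_k$. Take such a $\zeta\in(\eta,\gamma)$. As $K_k$ is an
$i$-set, it omits some $\xi\in F_k\cap(\eta,\zeta]$. Being closed, it then
misses an interval $(\eta',\xi]$ with $\eta\leq\eta'<\xi$. So the other $k$
sets cover $E\cap(\eta',\xi)$, which contradicts $\xi\in F_k$.

(2) Given a club $E\in N$, take $E^*\in N$, then $\gamma\in E^*\cap O$, and
then $\eta<\gamma$ with $(\eta,\gamma]\sub O$. By (1),
$E\cap(\eta,\gamma)\not\sub A$.
\end{proof}

Write $2i$ for the ordinal product $2\cdot i$, so that
$2(\omega k+n)=\omega k+2n$. We consider countable support iterations
$(\bP_\alpha:\alpha\leq\omega^2)$ of the following form.
\begin{itemize}
\item Stage $2i$ forces with $\cQ_{\vec A^i}$, where $\vec A^i$ is a
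club-sequence of $i$-small sets in the current model. Its generic club is
$D_i$.
\item Stage $2i+1$ forces with $\cQ_{\vec C}$, where $C_\delta=B_\delta$ for
$\delta\in S_i$ and $C_\delta=\delta$ otherwise. Its generic club $K_i$ is an
$i$-set.
\end{itemize}
The next lemma says that no club is an $i$-set before $K_i$ is added.

\begin{lemma}\label{preserve}
In any such iteration, $\bP_\beta$ forces $U_i$ for all $\beta\leq2i+1$.
\end{lemma}

\begin{proof}
We use induction on $i$. Fix a model $N$ with $\delta=\delta_N\in S_i$, and
put $O^0=B_\delta$ and $O^1=\delta\setminus B_\delta$. Call $q\in\bP_\alpha$
\emph{good} if it is $(N,\bP_\alpha)$-generic and forces that both $O^e$ meet
every club in $N[\dot G_\alpha]$. The trivial condition of $\bP_0$ is good. We
prove the following by induction on $\beta\leq2i+1$.
\begin{quote}
If $\alpha\leq\beta$ and a good $q\in\bP_\alpha$ forces
$\dot s\in N\cap(\bP_\beta/\dot G_\alpha)$, then some good $q'\in\bP_\beta$
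with $q'\rs\alpha=q$ forces $\dot s\in\dot G_\beta$.
\end{quote}
A good condition forces that no club in $N[\dot G_\beta]$ measures $B_\delta$
at $\delta$, since both $O^e$ meet all its tails below $\delta$. So, by
elementarity, the statement for $\beta$ implies that $\bP_\beta$ forces $U_i$.

For the successor step we may assume $\beta=\alpha+1$. Work in $V[G_\alpha]$
with $q\in G_\alpha$. Let $M$ be the collapse of $N[G_\alpha]$ and let
$\cQ_{\vec C}$ be the iterand. If $\alpha=2j+1$, then $j<i$, so
$C_\delta=\delta$; put $O_*^e=O^e$. If $\alpha=2j$, then $j\leq i$, and $U_j$
holds by one of the two induction hypotheses; put
$O_*^e=O^e\setminus C_\delta$. In both cases the sets $O_*^e$ are $M$-large,
using Lemma~\ref{cover}(2) in the second.

As in Lemma~\ref{step}, build an $N[G_\alpha]$-generic descending sequence
below $s(\alpha)$, adding only points of $O_*^0\cup O_*^1$ to the stem. For
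each $e<2$ and each name $\dot F\in N[G_\alpha]$ for a club, include the
following step. Given $(x,E)$, choose for each $\eta$ an extension of
$(x,E\setminus(\eta+1))$ forcing some $\xi_\eta>\eta$ into $\dot F$, with the
sequence of choices in $N[G_\alpha]$. By Lemma~\ref{large}(1), for some
$\eta<\delta$ both $\xi_\eta$ and the new stem points lie in $O_*^e$. Pass to
that extension. The union of the stems measures $C_\delta$ at $\delta$, so the
sequence has a lower bound. A name for it extends $q$ to the required good
condition.

For limit $\beta$, take $\alpha=\alpha_0<\alpha_1<\cdots$ cofinal in $\beta$.
Enumerate as $(\cD_n,\dot F_n,e_n)$ the triples in $N$ consisting of a dense
open subset of $\bP_\beta$, a name for a club, and a bit. Start with $q_0=q$
and $\dot s_0=\dot s$. Suppose a good $q_n\in\bP_{\alpha_n}$ forces
$\dot s_n\in N\cap(\bP_\beta/\dot G_{\alpha_n})$, and let $G\ni q_n$ be
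generic. In $N[G]$, choose for each $\eta$ an extension of $s_n$ in
$\cD_n\cap(\bP_\beta/G)$ that forces some $\xi_\eta>\eta$ into $\dot F_n$. By
Lemma~\ref{large}(1), $\xi_\eta\in O^{e_n}$ for some $\eta<\delta$. Let
$\dot s_{n+1}$ name the corresponding extension, which lies in $N$. By
induction, some good $q_{n+1}\in\bP_{\alpha_{n+1}}$ with
$q_{n+1}\rs\alpha_n=q_n$ forces $\dot s_{n+1}\rs\alpha_{n+1}$ into the generic
filter. By Fact~\ref{iteration}(2), $\bigcup_nq_n$ forces every $\dot s_n$
into the generic filter. It is therefore good.
\end{proof}

For a nonempty set of ordinals $x$ without a maximum, write $x\sub^*y$ if
$x\setminus y$ is bounded below $\sup x$.

\begin{proof}[Proof of Theorem~\ref{obstruction}]
Suppose that no iteration of the above form adds a real. Then all bounded
subsets of $\omega_1$ arising below are in $V$. By $\CH$, fix in $V$ an
injection $\ind$ from the bounded subsets of $\omega_1$ into $\omega_1$.

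We specify the sequences $\vec A^i$ by recursion, along with clubs $E_i$ in
the extension by $\bP_{2i+2}$. At stage $2i$, let $f_i(\delta)$ be the least
member of $\bigcap_{j<i}E_j$ that is above $\delta$ and above
$\ind(K_j\cap\delta)$ for all $j<i$. (The empty intersection is $\omega_1$.)
For limit $\delta$, let $(L_n)_{n<\omega}$ list the $i$-sets that are cofinal
subsets of $\delta$ of index at most $f_i(\delta)$, together with one cofinal
subset of order type $\omega$, which is also an $i$-set. Take $(\eta_n)$
increasing and cofinal in $\delta$, and put
\[
A^i_\delta=\bigcup_n(L_n\setminus\eta_n).
\]
This is an $i$-small club of $\delta$, and $L_n\sub^*A^i_\delta$ for all $n$.

By Lemma~\ref{preserve}, $U_i$ still holds after $D_i$ is added, so we can
form $D_i^*$ there as in Lemma~\ref{cover}(1). Let $E_i$ be the set of limit
points of $D_i^*\cap K_i$. For $\delta\in E_i$, no tail of $D_i\cap\delta$ is
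contained in the $i$-small set $A^i_\delta$. Since $D_i$ measures $\vec A^i$,
\begin{equation}\label{avoid}
D_i\cap A^i_\delta\text{ is bounded in $\delta$ for every }\delta\in E_i.
\end{equation}

Next we define an operation in $V$. Let $x\sub\omega_1$ be countable and
nonempty, without a maximum. Let $\tau_i(x)$ be the least index of an $i$-set
$K\sub\sup x$ with $x\sub^*K$, or $0$ if there is none. Put
\[
x^+=\Bigl\{\sup_{i<\omega k}\tau_i(x):1\leq k<\omega\Bigr\}.
\]
In the final extension, call $x$ \emph{correct} if $x\sub^*E_j$ for all
$j<\omega^2$. In that case $\sup x\in\bigcap_jE_j$.

\begin{claim}
If $x$ is correct, then so is $x^+$, and $\sup x<\sup x^+$.
\end{claim}

\begin{proof}
Let $\delta=\sup x$. For $i<i'<\omega^2$ we have
\[
\delta<f_i(\delta)<\tau_i(x)\leq\ind(K_i\cap\delta)<f_{i'}(\delta).
\]
The outer inequalities hold by definition. The third holds because
$K_i\cap\delta$ is an $i$-set and $x\sub^*K_i$. If the second failed, we would
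have $x\sub^*A^i_\delta$. Since $x\sub^*D_i$, this would contradict
\eqref{avoid}.

It follows that $\sup_{i<\omega k}\tau_i(x)=\sup_{i<\omega k}f_i(\delta)$, and
that these ordinals lie above $\delta$ and increase strictly with $k$. As
$f_i(\delta)\in E_j$ for $j<i$, the $k$-th of them is in $E_j$ for all
$j<\omega k$. So each $E_j$ contains all but finitely many points of $x^+$.
\end{proof}

Let $x_0$ consist of the first $\omega$ points of $\bigcap_{j<\omega^2}E_j$.
By our supposition, $x_0\in V$. Define $x_{\xi+1}=x_\xi^+$, and
$x_\xi=\{\sup x_\zeta:\zeta<\xi\}$ for limit $\xi<\omega_1$. By induction,
every $x_\xi$ is correct and $\xi\mapsto\sup x_\xi$ is strictly increasing and
continuous. The recursion uses only $x_0$ and the operation $x\mapsto x^+$, so
it takes place in $V$. Hence $\{\sup x_\xi:\xi<\omega_1\}$ is a club in $V$.
It is contained in $K_0$, and so it is a $0$-set. But $U_0$ holds in $V$ by
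Lemma~\ref{preserve}, a contradiction.
\end{proof}

\end{document}
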